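\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\nat}{\mathtt{N}}
\newcommand{\PCF}{\mathrm{PCF}}
\newcommand{\lev}{\mathrm{lv}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\pure}[1]{\overline{#1}}
\newcommand{\num}[1]{\widehat{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\con}[1]{\mathbf{#1}}
\newcommand{\suc}{\mathit{suc}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\zcase}{\mathit{ifzero}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}

\begin{document}

\title[Strictness of the recursion hierarchy]{A short proof that the recursion hierarchy for PCF is strict}
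\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{PCF, fixed point operator, definability, logical relations, sequentiality}

\begin{abstract}
Longley proved that in PCF, fixed point operators for types of level at most $k$ do not suffice to define a fixed point operator for any type of higher level, even up to observational equivalence and in the presence of first-order oracles. We give a short proof of this theorem using relations of finite arity on the Scott model. The proof shows that a normal form with recursion of level at most $k$, in which calls to a functional $g$ on the pure type of level $k+1$ are nested at most $n$ deep, cannot simulate $n+1$ iterations of $g$ (for $k,n \geq 1$). It follows that the primitive recursors for types of level above $k$ are undefinable too, as Longley conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

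The language $\PCF$ \cite{Plotkin} extends the simply typed $\lambda$-calculus over a type $\nat$ of natural numbers with basic arithmetic and with a fixed point operator $Y_\sigma : (\sigma\to\sigma)\to\sigma$ for every type $\sigma$. Types are measured by their \emph{level}, and the simplest type of level $k$ is the \emph{pure type} $\pure{k}$:
\[
\lev(\nat)=0, \qquad \lev(\sigma\to\tau)=\max(\lev(\sigma)+1,\lev(\tau)), \qquad
\pure{0}=\nat, \qquad \pure{k+1}=\pure{k}\to\nat .
\]
Let $\PCF_k$ be the fragment in which $Y_\sigma$ is available only when $\lev(\sigma)\le k$. Berger \cite{Berger} asked whether these fragments increase strictly in expressive power. Longley \cite{Longley} showed that they do: no term of $\PCF_k$ is observationally equivalent to $Y_{\pure{k+1}}$, even if oracles for all partial functions on $\N$ are added.

Longley's proof is the only one known to us. It works with infinite normal forms, the nested sequential procedures of \cite{LN}. It shows that a certain kind of infinite branch never occurs in the procedure of a $\PCF_k$ term, and that such a branch must occur in every suitable procedure for a particular functional. To reach the pure type $\pure{k+1}$, the argument is then adapted to a finer hierarchy of types. In this paper we prove the same theorem directly. All that we assume is the adequacy of the Scott model and two textbook facts about the typed $\lambda$-calculus, namely the existence of long normal forms and the translation into combinators.

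The idea is to run a program on finitely many inputs at once. Call the resulting tuple of values \emph{split} if all of them are defined and they are not all equal. As Sieber \cite{Sieber} observed, $\PCF$ cannot make a split tuple out of non-split ones. For given $k,n\ge1$ we construct classes $R_0,\ldots,R_n$ of tuples of functionals. Each is closed under all of $\PCF$, none contains a split tuple, and $R_d\subseteq R_{d+1}$ at types of level $\le k$. We also construct a tuple $G$ of functionals of type $\pure{k+1}\to\pure{k+1}$ such that
\[
H\in R_{d+1} \quad\Longrightarrow\quad \lambda\vec z.\,G(H\vec z)\in R_d
\]
whenever the parameters $\vec z$ have level $\le k$. Now if $M$ is a $\PCF_k$ term with the type of $Y_{\pure{k+1}}$, then every bound variable in the normal form of $Mg$ has level $\le k$. So if $n$ bounds the nesting of $g$ in this finite term, we find that $MG\in R_0$. On the other hand, $n+1$ iterations of $G$ will be enough to produce a split tuple, so $Y_{\pure{k+1}}\,G\notin R_0$.

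Section~\ref{sec-background} fixes notation and states the theorem. Section~\ref{sec-systems} introduces our classes of tuples, and Section~\ref{sec-separation} builds two of them that first differ at level $k$. In Section~\ref{sec-depth} we use this pair to construct $R_0,\ldots,R_n$ and $G$. Section~\ref{sec-main} deduces the theorem, along with its analogue for primitive recursors. Section~\ref{sec-related} discusses the sources of our ideas and some remaining questions.

\section{Background}\label{sec-background}

\subsection{The language PCF}

We use the same languages as \cite{Longley}. Types are built from $\nat$ by $\to$. We write $\vec\sigma\to\tau$ for $\sigma_1\to\cdots\to\sigma_r\to\tau$, so that every type has the form $\vec\sigma\to\nat$ with $r\ge0$. The constants of $\PCF$ are the numerals $\num{n}:\nat$, the operations $\suc,\pre:\nat\to\nat$ and $\zcase:\nat\to\nat\to\nat\to\nat$, and the operators $Y_\sigma$. Evaluation is call-by-name. The term $\zcase\;P\;Q\;Q'$ evaluates $P$, and continues with $Q$ if the result is $0$ and with $Q'$ if it is positive. The language $\PCF^\Omega$ has in addition an oracle $C_f:\nat\to\nat$ for each partial function $f$ on $\N$. We obtain $\PCF_k$ and $\PCF^\Omega_k$ by discarding those $Y_\sigma$ with $\lev(\sigma)>k$.

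Closed terms $M,M':\vec\sigma\to\nat$ are \emph{observationally equivalent} if exchanging one for the other in a closed program of type $\nat$ never affects which numeral, if any, the program returns. We write $M\sim_0M'$ for the formally weaker condition that this holds for the programs $M\vec P$ and $M'\vec P$, where $\vec P$ ranges over closed $\PCF_0$ terms.

\begin{thm}[Longley]\label{main-thm}
Let $k\ge0$ and $\lev(\sigma)>k$. Then no closed $\PCF^\Omega_k$ term $M$ satisfies $M\sim_0Y_\sigma$. In particular, no such term is observationally equivalent to $Y_\sigma$.
\end{thm}

The two parts of \cite[Theorem~2.1]{Longley} are the cases $\sigma=\nat\to\pure{k+1}$ and $\sigma=\pure{k+1}$.

\subsection{The Scott model}

Let $D(\nat)$ be the flat domain $\N\cup\{\bot\}$, and let $D(\sigma\to\tau)$ consist of the continuous functions $D(\sigma)\to D(\tau)$ under the pointwise order $\sqsubseteq$. Terms have their usual denotations $\sem{M}$. In particular, $\suc$, $\pre$ and $C_f$ denote strict functions, and $\sem{Y_\sigma}F=\bigsqcup_m F^m\bot$. Denotations are invariant under $\beta\eta$-conversion and under the reduction rules of $\PCF^\Omega$. We freely use $\lambda$-notation for elements of $D$. For $m\in\N$, we write $\con{m}$ for the constant functional $\lambda\vec x.\,m$ of whatever type the context requires; at type $\nat$ this is just $m$.

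We call an element of $D$ \emph{basic} if it is denoted by a closed $\PCF_0$ term. Note that $\PCF_0$ can express $\bot$ (as $Y_\nat(\lambda x.x)$), addition of a fixed number, and comparison with a fixed number.

Plotkin's adequacy theorem \cite{Plotkin} says that a closed $\PCF$ term of type $\nat$ with denotation $m\in\N$ evaluates to $\num{m}$. Hence, if $M\sim_0M'$ where $M$ is in $\PCF^\Omega$ and $M'$ is in $\PCF$, then
\begin{equation}\label{transfer}
\sem{M'}\,\vec x=m \quad\text{implies}\quad \sem{M}\,\vec x=m
\qquad\text{for all basic $\vec x$ and all $m\in\N$.}
\end{equation}

\subsection{Regular terms}

Given $k$, we fix a variable $g:\pure{k+1}\to\pure{k+1}$. The following notion is adapted from \cite[Section~3]{Longley}.

\begin{defi}
A $\PCF^\Omega$ term is \emph{regular} if all of its free and bound variables other than $g$ have level $\le k$, and $g$ occurs only free and only as the operator of an application $gP$. The \emph{depth} of a regular term is given by
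\[
\dep(gP)=\dep(P)+1,\qquad \dep(PQ)=\max(\dep(P),\dep(Q))\ \ (P\ne g),\qquad \dep(\lambda x.P)=\dep(P),
\]
where constants and variables other than $g$ have depth $0$.
\end{defi}

Recall that every term is $\beta\eta$-equal to a \emph{long normal form} with no new constants or free variables. This is a term $\lambda\vec y.\,hN_1\cdots N_r$, where $h$ is a variable or a constant, $hN_1\cdots N_r$ has type $\nat$, and the $N_i$ are again long normal forms. The constants $Y_\sigma$ are not unfolded here, so long normal forms are finite terms.

\begin{lem}\label{regular-lem}
Let $N$ be a long normal form of $\PCF^\Omega_k$ whose type has level $\le k+1$ and whose free variables other than $g$ have level $\le k$. Then $N$ is regular.
\end{lem}

\begin{proof}
We use induction on $N=\lambda\vec y.\,hN_1\cdots N_r$. The variables $\vec y$ have level $\le k$. The head $h$ has level $\le k+2$, since $g$ has level $k+2$ and $Y_\sigma$ has level $\lev(\sigma)+2$. So each $N_i$ has level $\le k+1$, and is regular by the induction hypothesis. Finally, if $h=g$ then $r=2$, so this occurrence of $g$ is applied to an argument.
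\end{proof}

For $k\ge1$, this lemma is the only use we make of the restriction on $Y_\sigma$.

\section{Systems of families}\label{sec-systems}

Let $I$ be a finite non-empty set. A \emph{family} of type $\sigma$ on $I$ is a tuple $x=(x_s)_{s\in I}\in D(\sigma)^I$. Application, abstraction and the order $\sqsubseteq$ are understood coordinatewise, and we identify each element of $D(\sigma)$ with the corresponding constant family. A family is \emph{basic} if all its coordinates are basic. A family of type $\nat$ is \emph{total} if none of its coordinates is $\bot$, and \emph{split} if it is total and not constant.

\begin{defi}
A \emph{system} $A$ on $I$ consists of sets $A(\sigma)\subseteq D(\sigma)^I$, one for each type, that are downward closed, are closed under application, and contain $\sem{M}$ for every closed $\PCF^\Omega$ term $M$.

For systems $A,B$ on $I$, we write $A\le_kB$ if $A(\sigma)=B(\sigma)$ whenever $\lev(\sigma)<k$, and $A(\sigma)\subseteq B(\sigma)$ whenever $\lev(\sigma)=k$.
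\end{defi}

Since $\con{0}$ is definable, \emph{every system contains every family $x\sqsubseteq\con{0}$}. The collection of all families on $I$ is a system $\All(I)$, and the intersection of two systems on $I$ is a system. Given systems $A_1,\ldots,A_n$ on $I$, there is a system $A_1\times\cdots\times A_n$ on $I\times\{1,\ldots,n\}$, consisting of those families whose restriction to each \emph{block} $I\times\{j\}$ belongs to $A_j$. We need one further construction, which adds a coordinate and rules out split families.

\begin{defi}\label{plus-def}
Let $A$ be a system on $I$, and let $I^+=I\cup\{*\}$, where $*$ is a new index. We define $A^+(\sigma)\subseteq D(\sigma)^{I^+}$ by induction on $\sigma=\vec\sigma\to\nat$. A family $F$ belongs to $A^+(\sigma)$ iff
\begin{enumerate}
\item[(A)] its restriction $F|_I$ belongs to $A(\sigma)$, and
\item[(B)] $Fx_1\cdots x_r$ is not split whenever $x_i\in A^+(\sigma_i)$ for each $i$.
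\end{enumerate}
\end{defi}

In particular, every total family in $A^+(\nat)$ is constant.

\begin{lem}\label{plus-lem}
{\rm(i)} $A^+$ is a system on $I^+$. \quad {\rm(ii)} If $A\le_kB$, then $A^+\le_kB^+$.
\end{lem}

\begin{proof}
(i) Closure under application is immediate from the definition. Downward closure holds because split families are maximal in $D(\nat)^{I^+}$. It is also clear that $\bot\in A^+(\sigma)$.

The denotation of any closed term can be obtained by application from those of the constants and the combinators $K=\lambda xy.x$ and $S=\lambda xyz.xz(yz)$. All of these satisfy (A), so it remains to check (B) for them. In what follows, all arguments belong to $A^+$.
\begin{itemize}
\item The families $Kxy\vec u=x\vec u$ and $Sxyz\vec u=xz(yz)\vec u$ lie in $A^+(\nat)$ by closure under application, so they are not split.
\item A numeral is not split. If $f$ is the strict function denoted by $\suc$, $\pre$ or an oracle, and $fx$ is total, then $x$ is total and hence constant. So $fx$ is constant.
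\item If $\zcase\;x\;y\;z$ is total, then $x$ is total and hence constant. So $\zcase\;x\;y\;z$ equals $y$ or $z$, and is not split.
\item Since $I^+$ is finite and $D(\nat)$ is flat, $\sem{Y_\sigma}F\vec u=(F^m\bot)\vec u$ for some $m$. This lies in $A^+(\nat)$ by closure under application.
\end{itemize}

(ii) We use induction on types $\sigma=\vec\sigma\to\nat$ of level $\le k$. Each $\sigma_i$ has level $<k$, so $A^+(\sigma_i)=B^+(\sigma_i)$, and condition (B) is the same for $A^+(\sigma)$ as for $B^+(\sigma)$. The required equality or inclusion therefore follows from the one between $A(\sigma)$ and $B(\sigma)$.
\end{proof}

\section{Separating the type levels}\label{sec-separation}

We now construct systems $A\le_kB$ and a family $X$ of type $\pure{k}$ that lies in $B$ but not in $A$. One may think of $X$ as a password. It is checked by applying it to a challenge $Z$, and no member of $A$ can give the right response. Condition (iii) below will later allow us to attach a number to the password and read it back.

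\begin{prop}\label{sep-prop}
For every $k\ge1$ there are systems $A\le_kB$ on some finite set $I$, and basic families $X\in B(\pure{k})$ and $Z\in D(\pure{k-1})^I$, such that:
\begin{enumerate}
\item[(i)] the family $w=XZ$ is split;
\item[(ii)] $xZ$ is not split for any $x\in A(\pure{k})$;
\item[(iii)] $X\con{1}=0$, and $Xy=0$ for every $y\in B(\pure{k-1})$ such that $Xy$ is total.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $k$.

\emph{Base case.} Consider the system $C=\All(\{1\})^+$ on $\{1,2\}$, and the systems $B=C^+$ and $E=\All(\{1,2\})^+$ on $I=\{1,2,3\}$. Thus $C(\nat)$ and $E(\nat)$ consist of all non-split pairs and all non-split triples respectively. Put $A=B\cap E$. Since $B(\nat)\subseteq E(\nat)$, we have $A\le_1B$. Let
\[
X=(\,\lambda y.\,\zcase\;y\;\bot\;0,\ \ \lambda y.\,\zcase\;y\;1\;0,\ \ \lambda y.\,0\,),
\qquad Z=(1,0,\bot).
\]
Then $XZ=(0,1,0)$, which gives (i). Condition (ii) holds because $A\subseteq E$ and $Z\in E$. Clearly $X1=0$. Now suppose that $(y_1,y_2)$ is not split and that $X_1y_1$ and $X_2y_2$ are both defined. Then $y_1=y_2>0$, so both values are $0$. This shows that $(X_1,X_2)\in C$, and also that the second half of (iii) holds. These two facts give (A) and (B) for $X$, so $X\in C^+=B$.

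\emph{Induction step.} Given $I,A,B,X,Z$ for $k$, define systems on $I^+$ by
\[
A'=A^+\cap B^+,\qquad B'=A^+ .
\]
By Lemma~\ref{plus-lem}(ii) these agree at all levels $\le k$, so $A'\le_{k+1}B'$.

The old password becomes the new challenge: let $Z'$ extend $X$ by $Z'_*=\con{0}$. By (iii) we have $Z'\con{1}=0$, and $Z'y=0$ whenever $y\in B^+$ and $Z'y$ is total. Hence $Z'\in B^+$. As $A'\subseteq B^+$, this gives (ii) for $k+1$.

The new password is a test for the old one. For $x\in D(\pure{k})$ and $s\in I$, put
\[
X'_s\,x=\begin{cases}
0&\text{if } x\con{1}>0,\\
0&\text{if } x\con{1}=0 \text{ and } xZ_s=w_s,\\
\bot&\text{otherwise,}
\end{cases}
\qquad\quad
X'_*\,x=\begin{cases}
0&\text{if } x\con{1}>0,\\
1&\text{if } x\con{1}=0,\\
\bot&\text{if } x\con{1}=\bot.
\end{cases}
\]
The families $X'$ and $Z'$ are basic. The family $X'Z'$ is $0$ on $I$ and $1$ at $*$, which gives (i) for $k+1$. Also $X'\con{1}=0$.

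Finally, suppose that $x\in A^+(\pure{k})$ and that $X'x$ is total. Then $x\con{1}$ is a total member of $A^+(\nat)$, so it is constant. If it were $0$, we would have $(x|_I)Z=w$ with $x|_I\in A$, contrary to (i) and (ii). So it is positive, and $X'x=0$. This proves (iii) for $k+1$, and it also verifies (B) for membership of $X'$ in $A^+$. Condition (A) holds because $X'|_I\sqsubseteq\con{0}$. Hence $X'\in A^+=B'$.
\end{proof}

\section{A lower bound on nesting depth}\label{sec-depth}

If $N$ has no free variable other than $g$, we write $\sem{N}_G$ for $\sem{\lambda g.N}\,G$. Here $G$ may be a single functional or a family. This section is devoted to the following result.

\begin{thm}\label{depth-thm}
Let $k,n\ge1$. There are a basic family $G$ of type $\pure{k+1}\to\pure{k+1}$ and a split family $v$, on the same finite set, such that:
\begin{enumerate}
\item[(i)] $(G^{n+1}a)\,\con{0}=v$ for every family $a$ of type $\pure{k+1}$;
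\item[(ii)] if $N:\pure{k+1}$ is a regular term of depth $\le n$ with no free variable other than $g$, then $\sem{N}_G\,\con{0}$ is not split.
\end{enumerate}
\end{thm}

Take $I,A,B,X,Z,w$ from Proposition~\ref{sep-prop}, and put $J=I\times\{1,\ldots,n\}$. For $0\le d\le n$, define a system on $J^+=J\cup\{*\}$ by
\[
R_d=(\,\underbrace{B\times\cdots\times B}_{d}\times\underbrace{A\times\cdots\times A}_{n-d}\,)^+ .
\]
No $R_d$ contains a split family, and Lemma~\ref{plus-lem}(ii) gives $R_d\le_kR_{d+1}$ for $d<n$. Let $v$ be the split family that is $0$ on $J$ and $1$ at $*$.

For $0\le j\le n$, the \emph{$j$th password} is the basic family $U^{(j)}$ of type $\pure{k}$ on $J^+$ given by
\[
U^{(j)}_t=\begin{cases}
\lambda y.\;j+X_s\,y&\text{if } t=(s,j)\text{ with } s\in I,\\
\lambda y.\;j&\text{for all other } t\in J^+.
\end{cases}
\]
There is no block numbered $0$, so $U^{(0)}=\con{0}$.

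\begin{lem}\label{password-lem}
We have $U^{(j)}\con{1}=j$, and $U^{(j)}\in R_d$ whenever $j\le d$.
\end{lem}

\begin{proof}
The first claim holds because $X\con{1}=0$. For the second, we check Definition~\ref{plus-def}. The restriction of $U^{(j)}$ to block $j$ (if $j\ge1$) is $(\lambda xy.\,j+xy)X\in B$, and its restriction to any other block is the denotation of a closed term. This gives (A). Suppose that $y\in R_d$ and $U^{(j)}y$ is total. If $j\ge1$, the restriction of $y$ to block $j$ lies in $B$, so $U^{(j)}y$ equals $j$ on that block by Proposition~\ref{sep-prop}(iii). It equals $j$ at all other coordinates by definition. This gives (B).
\end{proof}

The functional $G$ reads a number $j$ from its second argument and checks that argument against the $j$th password. Unless $j=n$, it then hands the next password to its first argument and insists on the answer $v$. Precisely, let $t\in J^+$, $a\in D(\pure{k+1})$ and $x\in D(\pure{k})$. We set $G_t\,a\,x=v_t$ if the following three conditions hold, and $G_t\,a\,x=\bot$ otherwise:
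\begin{enumerate}
\item[(G1)] $x\con{1}$ is a number $j\in\{0,\ldots,n\}$;
\item[(G2)] if $t=(s,j)$ with $s\in I$, then $xZ_s=j+w_s$;
\item[(G3)] if $j<n$, then $a\,U^{(j+1)}_t=v_t$.
\end{enumerate}
For fixed $t$, this is a finite case distinction on $x\con{1}$ followed by at most two comparisons with fixed numbers. Since $Z$ and the $U^{(j)}$ are basic, so is $G$.

\begin{lem}\label{key-lem}
Let $d<n$ and $H\in R_{d+1}(\vec\sigma\to\pure{k+1})$, where each $\sigma_i$ has level $\le k$. Then the family $L=\lambda\vec z.\,G(H\vec z)$ belongs to $R_d$.
\end{lem}

\begin{proof}
Condition (A) holds because $L|_J\sqsubseteq\con{0}$. For (B), take arguments $\vec z,x$ in $R_d$. We show that $L\vec z\,x=G(H\vec z)\,x$ is not even total. Suppose it is, so that (G1)--(G3) hold at every coordinate. Then $x\con{1}$ is a total member of $R_d(\nat)$, so the number $j$ in (G1) is the same at every coordinate.

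Suppose $j>d$. Then the restriction $x'$ of $x$ to block $j$ lies in $A$, and hence so does $x''=\lambda y.\,\pre^j(x'y)$. But (G2) gives $x''Z=w$, contrary to Proposition~\ref{sep-prop}(i) and (ii).

Suppose $j\le d$. Then $U^{(j+1)}\in R_{d+1}$ by Lemma~\ref{password-lem}. The $\vec z$ also lie in $R_{d+1}$, because they have level $\le k$ and $R_d\le_kR_{d+1}$. Hence $H\vec z\,U^{(j+1)}\in R_{d+1}$. But $j<n$, so by (G3) this family is $v$, which is split. This is again a contradiction.
\end{proof}

\begin{lem}\label{term-lem}
Let $0\le d\le n$, and let $N$ be a regular term of any type with no free variable other than $g$. If $\dep(N)\le n-d$, then $\sem{N}_G\in R_d$.
\end{lem}

\begin{proof}
We use induction on $\dep(N)$. A term of depth $0$ is closed, so its denotation lies in every system. Otherwise $d<n$. Let $gP_1,\ldots,gP_r$ be the outermost occurrences of subterms of the form $gP$ in $N$, and let $\vec z_i$ list the free variables of $P_i$ other than $g$. These have level $\le k$. Replace each $gP_i$ by $h_i\vec z_i$, where $h_i$ is a fresh variable, and call the result $N_0$. Then $\lambda\vec h.N_0$ is a closed term, and
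\[
N\;=_\beta\;(\lambda\vec h.\,N_0)\,(\lambda\vec z_1.\,gP_1)\cdots(\lambda\vec z_r.\,gP_r).
\]
Each $\lambda\vec z_i.P_i$ is regular and of smaller depth than $N$, so $\sem{\lambda\vec z_i.P_i}_G\in R_{d+1}$ by the induction hypothesis. Lemma~\ref{key-lem} gives $\sem{\lambda\vec z_i.\,gP_i}_G\in R_d$. Since $R_d$ contains $\sem{\lambda\vec h.N_0}$ and is closed under application, it contains $\sem{N}_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth-thm}]
(i) The family $x=U^{(j)}$ satisfies (G1) and (G2) at every coordinate. So for any $a$ we have $G\,a\,U^{(n)}=v$, and for $j<n$ we have $G\,a\,U^{(j)}=v$ provided that $a\,U^{(j+1)}=v$. By induction, $(G^{i+1}a)\,U^{(n-i)}=v$ for $0\le i\le n$. Now take $i=n$.

(ii) By Lemma~\ref{term-lem}, $\sem{N}_G\in R_0$. So $\sem{N}_G\,\con{0}$ lies in $R_0(\nat)$ and is not split.
\end{proof}

\section{Non-definability of the fixed point operators}\label{sec-main}

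To treat all types at once, we use the familiar fact that $\pure{m}$ is a retract of every type $\sigma=\vec\sigma\to\nat$ of level $\ge m$. Closed $\PCF_0$ terms $\inn:\pure{m}\to\sigma$ and $\out:\sigma\to\pure{m}$ with $\out\circ\inn$ equal to the identity are obtained by induction on $m$. For $m=0$, take $\inn=\lambda x\vec y.\,x$ and $\out=\lambda f.\,f\bot\cdots\bot$. For $m>0$, some $\sigma_i$ has level $\ge m-1$. Given $\inn',\out'$ for $\pure{m-1}$ and $\sigma_i$, take
\[
\inn=\lambda a\vec y.\,a(\out'\,y_i),\qquad
\out=\lambda fx.\,f\bot\cdots\bot\,(\inn'\,x)\,\bot\cdots\bot,
\]
with $\inn'\,x$ in the $i$th place. Notice that when $m>0$, the value $\out\,f\,\con{0}$ is obtained by applying $f$ to a fixed list of basic arguments. Below we take $m=k+1$.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Suppose that $M\sim_0Y_\sigma$ with $M$ in $\PCF^\Omega_k$, and let $N:\pure{k+1}$ be the long normal form of
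\[
\out\,(M\,(\lambda b.\,\inn\,(g\,(\out\,b)))).
\]
We claim that for every basic $\gamma\in D(\pure{k+1}\to\pure{k+1})$ and all $i,p\in\N$,
\begin{equation}\label{iterate}
\text{if}\quad(\gamma^i a)\,\con{0}=p\ \text{ for all } a,\quad\text{then}\quad\sem{N}_\gamma\,\con{0}=p .
\end{equation}
Indeed, $F=\inn\circ\gamma\circ\out$ is basic and satisfies $\out\circ F^i=\gamma^i\circ\out$. Its least fixed point $b=\sem{Y_\sigma}F$ therefore satisfies $\out\,b=\gamma^i(\out\,b)$, so $\out\,(\sem{Y_\sigma}F)\,\con{0}=p$. By \eqref{transfer} we get $\out\,(\sem{M}F)\,\con{0}=p$, as claimed.

Suppose $k\ge1$. By Lemma~\ref{regular-lem}, $N$ is regular. Choose $n\ge\max(1,\dep(N))$, and take $G$ and $v$ from Theorem~\ref{depth-thm}. By part (i) of that theorem and \eqref{iterate}, applied at each coordinate, $\sem{N}_G\,\con{0}=v$. This contradicts part (ii).

The case $k=0$ is elementary. For $m\in\N\cup\{\infty\}$, define a basic functional $\gamma_m$ by
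\[
\gamma_m\,a\,\bot=\bot,\qquad
\gamma_m\,a\,x=\begin{cases} m&\text{if } x=m,\\ a(x+1)&\text{if } x\in\N \text{ and } x\neq m.\end{cases}
\]
For finite $m$ we have $(\gamma_m^{m+1}a)\,0=m$ for all $a$, so $\sem{N}_{\gamma_m}\,0=m$ by \eqref{iterate}. Now let $Q:\nat$ be any long normal form of $\PCF^\Omega_0$ whose free variables other than $g$ have type $\nat$. We show by induction on $Q$ that, for fixed values of these variables, $Q$ has the same value at $g=\gamma_m$ as at $g=\gamma_\infty$ for all large $m$. This is clear unless the head of $Q$ is $Y_\nat$ or $g$. The value of $Y_\nat(\lambda y.P)$ is that of $P$ at $y=\bot$. If $Q=g(\lambda y.P)P'$, let $p$ be the eventual value of $P'$. For large $m$ and for $m=\infty$, the value of $Q$ is $\bot$ if $p=\bot$, and is that of $P$ at $y=p+1$ otherwise. In each case the induction hypothesis applies to $P$. Taking $Q$ to be the long normal form of $N\,\num{0}$, we obtain a contradiction.
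\end{proof}

Since Theorem~\ref{depth-thm} involves only a finite iterate of $G$, it applies equally to primitive recursion. Let $\rec_\sigma:\sigma\to(\sigma\to\nat\to\sigma)\to\nat\to\sigma$ be a closed $\PCF$ term for G\"odel's recursor, so that in $D$ we have $\rec_\sigma\,x\,f\,0=x$ and $\rec_\sigma\,x\,f\,(m+1)=f\,(\rec_\sigma\,x\,f\,m)\,m$. The following confirms the part of a conjecture in \cite[Section~7.3]{Longley} that concerns recursors.

\begin{cor}\label{rec-cor}
Let $k\ge1$ and $\lev(\sigma)>k$. Then no closed $\PCF^\Omega_k$ term $M$ satisfies $M\sim_0\rec_\sigma$.
\end{cor}

\begin{proof}
Given such an $M$, let $c:\nat$ be a variable, and let $N'$ be the long normal form of
\[
\out\,(M\,\bot\,(\lambda b\,i.\,\inn\,(g\,(\out\,b)))\,c).
\]
This is regular by Lemma~\ref{regular-lem}. Choose $n\ge\max(1,\dep(N'))$, and obtain $N$ from $N'$ by substituting $\num{n+1}$ for $c$. Then $N$ is regular and has depth $\le n$. Take $G$ and $v$ from Theorem~\ref{depth-thm}. With $\rec_\sigma$ in place of $M$, the displayed term has the value $G^{n+1}(\out\,\bot)$ at $g=G$ and $c=n+1$, and this maps $\con{0}$ to $v$. So $\sem{N}_G\,\con{0}=v$ by \eqref{transfer}, contradicting Theorem~\ref{depth-thm}(ii).
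\end{proof}

\section{Related and future work}\label{sec-related}

\subsection{Earlier hierarchy theorems}

We use no result of \cite{Longley}, but we have taken several ideas from it. One is that every variable other than $g$ may be assumed to have level $\le k$. Another is to probe a candidate term with functionals that diverge unless their arguments give prescribed answers. The numbering of successive calls to $g$ goes back to Berger's functional $g(0,g(1,g(2,\ldots)))$ in \cite{Berger}, whose higher-type analogues Longley uses.

Above all, we follow Longley in locating the obstruction in the fact that an object of type $\pure{k}$ cannot be passed through types of lower level. In \cite{Longley} this is expressed by a non-retraction theorem from \cite[Section~7.7]{LN}; see \cite{Longley-enc} for a finer study of encodings between types. Proposition~\ref{sep-prop} expresses it by a finite invariant that is preserved by all of $\PCF^\Omega$. This is why we never need to unfold a recursion in the candidate term or to track subterms through its evaluation. Since the invariant is extensional, there is also no separate passage from intensional to observational equality.

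Damm \cite{Damm} and Statman \cite{Statman} proved hierarchy theorems for recursion schemes and for the $\lambda Y$-calculus respectively. These concern equality of generated trees and convertibility. As explained in \cite[Section~7.1]{Longley}, both are much finer than observational equivalence in $\PCF$.

\subsection{Logical relations}

The non-split tuples form one of the sequentiality relations of Sieber \cite{Sieber}, and the proof of Lemma~\ref{plus-lem}(i) is the usual proof that $\PCF$ preserves such a relation. Alternating $(-)^+$ with intersection is in the spirit of the Kripke logical relations of varying arity introduced by Jung and Tiuryn \cite{JT}, which O'Hearn and Riecke \cite{OR} combined with Sieber's relations to obtain a fully abstract model of $\PCF$. The decomposition of terms in Lemma~\ref{term-lem} is a form of $\lambda$-lifting \cite{Johnsson}. What we have added is the separating pair of Section~\ref{sec-separation} and the use of a chain of relations to bound nesting depth.

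\subsection{Further questions}

Longley's analysis yields two refinements of his main theorem that we have not addressed. It separates fixed point operators of the same level according to the width of their types, whereas our relation $\le_k$ takes no account of width. It also extends to $\PCF^\Omega_k$ enriched with the primitive recursors of all types. Nesting depth in a single normal form is not the right measure for that language, since one recursor defines all the finite iterates of $g$. It would be interesting to know whether variants of the systems $R_d$ give short proofs of these refinements as well.

\begin{thebibliography}{99}

\bibitem{Berger}
U.~Berger.
Minimisation vs.\ recursion on the partial continuous functionals.
In \emph{In the Scope of Logic, Methodology and Philosophy of Science}, volume~1. Kluwer, 2002.

\bibitem{Damm}
W.~Damm.
The IO- and OI-hierarchies.
\emph{Theoretical Computer Science} 20 (1982), 95--207.

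\bibitem{Johnsson}
T.~Johnsson.
Lambda lifting: transforming programs to recursive equations.
In \emph{Functional Programming Languages and Computer Architecture}, LNCS 201, 190--203. Springer, 1985.

\bibitem{JT}
A.~Jung and J.~Tiuryn.
A new characterization of lambda definability.
In \emph{Typed Lambda Calculi and Applications}, LNCS 664, 245--257. Springer, 1993.

\bibitem{Longley}
J.~Longley.
The recursion hierarchy for PCF is strict.
\emph{Logical Methods in Computer Science} 14(3:8) (2018), 1--51. arXiv:1607.04611.

\bibitem{Longley-enc}
J.~Longley.
The encodability hierarchy for PCF types.
arXiv:1806.00344, 2018.

\bibitem{LN}
J.~Longley and D.~Normann.
\emph{Higher-Order Computability}.
Springer, 2015.

\bibitem{OR}
P.~W.~O'Hearn and J.~G.~Riecke.
Kripke logical relations and PCF.
\emph{Information and Computation} 120 (1995), 107--116.

\bibitem{Plotkin}
G.~D.~Plotkin.
LCF considered as a programming language.
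\emph{Theoretical Computer Science} 5 (1977), 223--255.

\bibitem{Sieber}
K.~Sieber.
Reasoning about sequential functions via logical relations.
In \emph{Applications of Categories in Computer Science}, LMS Lecture Note Series 177, 258--269. Cambridge University Press, 1992.

\bibitem{Statman}
R.~Statman.
On the $\lambda Y$ calculus.
\emph{Annals of Pure and Applied Logic} 130 (2004), 325--337.

\end{thebibliography}

\end{document}
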